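\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\En}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\zb}{{\bar z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Transgressive harmonic maps on every Riemann surface and real sections of every energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Deligne--Hitchin moduli space of every compact Riemann surface of genus at least $2$ has negative real sections of every real energy which are not twistor lines. They come from smooth transgressive harmonic maps, that is, from solutions of the self-duality equations whose harmonic map crosses the sphere at infinity. We construct such a solution for every Higgs bundle in the Hitchin section and every bounding multicurve, prove a uniqueness statement, and deform it to all nearby Higgs bundles. We also solve the singular equations with a prescribed singular curve for arbitrary Higgs bundles.
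\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Non-abelian Hodge theory attaches to a stable $\SL(2,\C)$-Higgs bundle on a compact Riemann surface $M$ an equivariant harmonic map into hyperbolic $3$-space. This map in turn gives a twistor line, which is a real holomorphic section of the Deligne--Hitchin moduli space $\mathcal M_{\rm DH}(M)\to\C P^1$. There are other real sections \cite{BHR,HH,He}. In the known examples, those of negative type correspond to solutions of the self-duality equations which blow up along a curve, while the harmonic map passes through the sphere at infinity into a second copy of hyperbolic space. Heller, Schiemanowski and Weiss \cite{HSW} call such maps \emph{transgressive}.

The existence results of \cite{HSW} rest on gluing. They give singular solutions for $(E,t\varphi)$ when $t$ is large and $\det\varphi$ has simple zeros and a Strebel cylinder (Theorem 1.1 there). Smoothness across the singular curve is treated under a reflection symmetry (Theorem 1.2), with examples in the Hitchin sections of real curves. The outcome (Theorem 1.3) is that each genus contains \emph{some} Riemann surface with negative real sections of arbitrarily large energy $\En$ which are not twistor lines. That paper leaves existence for general Higgs bundles open, asks when the solutions are smooth, and expects the energy to be unbounded below as well. On an arbitrary Riemann surface, the only negative non-twistor sections that we know from the literature are those of Heller \cite{He}. They come from real projective structures and their small deformations.

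Our main result determines the range of the energy on every Riemann surface. Throughout, $M$ is compact of genus $g\ge2$, and $\En$ is normalized as in \cite{HSW}. A \emph{multicurve} is an isotopy class of finite disjoint unions of non-contractible simple closed curves; parallel components are allowed. It is \emph{bounding} if it vanishes in $H_1(M,\Z/2)$, as the preimage of the equator under a transgressive map must.

\begin{thm}[Section \ref{sec:energy}]\label{thm:A}
For every $M$ and every $\En_0\in\R$, the space $\mathcal M_{\rm DH}(M)$ has infinitely many stable $\tau$-real negative sections of energy $\En_0$ which are not twistor lines. Each comes from a smooth equivariant transgressive harmonic map.

If $\En_0\ge4\pi(g-1)$, every non-empty bounding multicurve occurs as the singular set. If $\En_0<4\pi(g-1)$, all but finitely many occur, and the maps are equivariant Willmore surfaces of Willmore energy $4\pi(g-1)-\En_0$.
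\end{thm}

The energy of a real section is real \cite{BeHR}, so this range cannot be enlarged. The second case confirms the expectation stated at the end of \cite[Section 6]{HSW}. The first case follows from a classification over the whole Hitchin section, which needs no symmetry, no large parameter and no condition on the quadratic differential.

\begin{thm}[Sections \ref{sec:hitchin} and \ref{sec:nbhd}]\label{thm:B}
Let $\Gamma$ be a bounding multicurve.
\begin{enumerate}[(i)]
\item For every $q\in H^0(M,K^2)$ there is a smooth real section $w$ of $|K|^{-1}$, unique up to sign, whose zero set represents $\Gamma$ and which satisfies
\[ ww_{z\zb}-|w_z|^2=-1+|q|^2w^4 .\]
All smooth real solutions of this equation arise in this way. The metric $\diag(w,w^{-1})$ is a transgressive harmonic metric for $\big(K^{1/2}\oplus K^{-1/2},\begin{psmallmatrix}0&q\\1&0\end{psmallmatrix}\big)$.
\item This metric defines a stable $\tau$-real negative section $s_{\Gamma,q}$, which is not a twistor line if $\Gamma\ne\emptyset$. For $q\neq0$, the function $t^{-1}\big(\En(s_{\Gamma,tq})-4\pi(g-1)\big)$ of $t>0$ is positive, non-decreasing and at most $8\|q\|_{L^1}$.
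\item Every Higgs bundle in some open neighborhood of the entire Hitchin section carries a transgressive harmonic metric with singular set in the class $\Gamma$.
\end{enumerate}
\end{thm}

For $\Gamma=\emptyset$, part (i) is the theorem of Hitchin \cite{Hi} and Wolf \cite{Wo}. For $q=0$ it is the classification of real projective structures \cite{Go,Ta,SW}. We use both. Part (iii) extends Heller's deformation result \cite{He} from one point of the Hitchin section to all of it.

In Theorem \ref{thm:B} the position of the singular curve is one of the unknowns. If the curve is prescribed and no matching across it is required, then the equations can always be solved. This answers the existence question in \cite[Section 4.1]{HSW}.

\begin{thm}[Section \ref{sec:dirichlet}]\label{thm:C}
Let $(E,\bar\partial_E,\varphi)$ be any $\SL(2,\C)$-Higgs bundle on $M$. Let $\Gamma\subset M$ be a non-empty smooth closed $1$-dimensional submanifold, and let $L\subset E|_\Gamma$ be a smooth line subbundle which is nowhere $\varphi$-invariant. Then there is a unique harmonic metric on $M\setminus\Gamma$ whose distance from the model metric $h_L$ tends to zero at $\Gamma$.
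\end{thm}

The metric $h_L$ is defined in Section \ref{sec:dirichlet}; it has the same singularity as the model solution of \cite{HSW}. A suitable $L$ exists whenever $\varphi$ has no zero on $\Gamma$.

Our proofs do not use gluing. We write the self-duality equations in unknowns that remain smooth across the singular curve, and we deform from real projective structures. The linearized equation has no maximum principle, because its solutions may have poles along the curve. We therefore replace a solution $\psi$ by a smooth vector field $W$, essentially its Hamiltonian vector field, and find a coercive identity for $W$. This identity gives non-degeneracy. It also gives differential inequalities for the moments of $w^2$, which keep the solutions from degenerating. To reach low energies we start from a complicated real projective structure and deform it in the direction of its own Schwarzian derivative.

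Several ideas come from earlier work. The coercivity argument is modelled on the infinitesimal Reich--Strebel inequality and on Markovi\'c's extension of it to minimal diffeomorphisms \cite{Ma,MS}. At $q=0$ it amounts to Faltings' transversality theorem \cite{Fa}. Minimal surfaces that cross the sphere at infinity as Willmore surfaces go back to Babich and Bobenko \cite{BaBo}, and the relation between $\En$ and the Willmore energy is due to Beck, Heller and R\"oser \cite{BeHR}. Singular hyperbolic metrics labelled by multicurves also appear in \cite{GT}. The proof of Theorem \ref{thm:C} is a barrier argument of the kind used by Li and Tam \cite{LT}.

\section{Preliminaries}
\subsection{The scalar equation}
Write $M=\D/\pi_1(M)$. Unless stated otherwise, $z=x+iy$ is the disc coordinate and integrals are taken over $M$ against $dx\,dy$. A section of $|K|^{-1}$ is a function on $\D$ with $w\circ\gamma=|\gamma'|w$ for all deck transformations $\gamma$. An example is $w_0=1-|z|^2$, for which $\int w_0^{-2}=\pi(g-1)$. Since the $\gamma$ are M\"obius transformations, $w_{zz}$ is a section of $K^2\otimes|K|^{-1}$. The expression
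\[ P(w)=ww_{z\zb}-w_zw_\zb \]
is a function on $M$, and may be computed in any holomorphic coordinate. For a real section $\kappa$ of $|K|^4$ we study real solutions of
\begin{equation}\label{eq:scalar}
P(w)=-1+\kappa w^4 .
\end{equation}
Away from $\Gamma_w=\{w=0\}$ this reads $(\log|w|)_{z\zb}=-w^{-2}+\kappa w^2$. On $\Gamma_w$ it gives $|w_z|=1$. Hence $\Gamma_w$ is a smooth curve which bounds $\{w>0\}$, and its isotopy class is locally constant in $w$ for the $C^1$-topology.

Differentiating \eqref{eq:scalar} gives
\begin{equation}\label{eq:diff}
ww_{zz\zb}-w_{zz}w_\zb=(\kappa w^4)_z .
\end{equation}
So for smooth $w$ and $\kappa$ the section $w_{zz}$ vanishes on $\Gamma_w$. Thus $T=w_{zz}/w$ is a smooth quadratic differential, and
\begin{equation}\label{eq:T}
w_{zz}=Tw,\qquad T_\zb=\kappa_zw^2+4\kappa ww_z .
\end{equation}
This system is elliptic across $\Gamma_w$, whereas \eqref{eq:scalar} is not.

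\subsection{Transgressive maps and real sections}\label{sec:sections}
We follow \cite{HSW}. The conformal $3$-sphere is the projectivized light cone of the form $r^2-\det A$ on pairs $(A,r)$, where $A$ is a Hermitian $2\times2$ matrix and $r\in\R$. The equator is $\{r=0\}$. Its complement is $\bH^3_\pm=\{(A,1):\det A=1\}$. A \emph{transgressive harmonic map} is a smooth map which is harmonic into $\bH^3_\pm$ away from the equator, meets the equator orthogonally, and whose lifts $\hat f$ to the light cone satisfy $\langle\hat f_z,\hat f_z\rangle=0$ there.

Let $h$ solve $F^h+[\varphi,\varphi^{*_h}]=0$ on $M\setminus\Gamma$, with $\det h=1$ and $h$ positive or negative definite on each component. We call $h$ \emph{transgressive} if its harmonic maps on the components extend to one smooth equivariant transgressive harmonic map on the universal cover of $M$.

Consider a holomorphic family $D^\lambda=\lambda^{-1}\Phi+D+\lambda\Psi+\cdots$, $\lambda\in\C^*$, of irreducible flat $\SL(2,\C)$-connections, where $\Phi$ has type $(1,0)$ and $(\bar\partial^D,\Phi)$ is stable. It defines a stable section $s$ of $\mathcal M_{\rm DH}$ over $\C$, of energy
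\[ \En(s)=2i\int_M\tr(\Phi\wedge\Psi). \]
Suppose that a holomorphic family $\hat h(\lambda)$ of sesquilinear forms of determinant $1$ identifies $D^\lambda$ with the conjugate dual of $D^{-1/\bar\lambda}$, and that $\hat h(-1/\bar\lambda)^*=\hat h(\lambda)$. Then $s$ extends to $\C P^1$ and is \emph{$\tau$-real and negative} \cite{BHR,BeHR}. Two lifts of $s$ differ by a gauge transformation that is holomorphic in $\lambda\in\C$, and a lift determines $\hat h$ up to sign \cite[Section 2]{BHR}.

Let $\Gamma(s)\subset M$ be the set of points at which $\hat h$ has no factorization $\hat h_-\hat h_+$, with $\hat h_+$ holomorphic and invertible on $\C$ and $\hat h_-$ likewise on $\C P^1\setminus\{0\}$. By the above, $\Gamma(s)$ depends only on $s$. It is empty for a twistor line, since there one can take $\hat h$ independent of $\lambda$.

\subsection{Real projective structures}
The next proposition is known; compare \cite{Go,Ta,He}. We recall the argument in the form we need.

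\begin{prop}\label{prop:proj}
The map $w\mapsto\Gamma_w$ is a bijection from the solutions of $P(w)=-1$, taken up to sign, to the bounding multicurves. Each solution satisfies $|T|w^2\le3$.
\end{prop}
\begin{proof}
By \eqref{eq:T}, $T$ is holomorphic. So $w$ is a Hermitian form of determinant $-1$ in two solutions of $f''=Tf$ with Wronskian $1$. Equivalently, $w=(1-|F|^2)/|F'|$, where $F$ develops a projective structure with holonomy in $\operatorname{PSU}(1,1)$ and Schwarzian derivative $-2T$. Conversely, such a structure determines $\pm w$.

The metric $4|dz|^2/w^2$ is complete and hyperbolic on each component of $M\setminus\Gamma_w$. Unless the component is a disc, all its ends are funnels and so have hyperbolic holonomy. A disc can therefore only be adjacent to a disc, which is impossible since $g\geq 2$. Hence $\Gamma_w$ is a multicurve. The two funnels along a component of $\Gamma_w$ form a grafting cylinder of height $\pi$. Collapsing these cylinders exhibits the projective structure as the grafting of a closed hyperbolic surface along $\pi\Gamma_w$.

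Conversely, grafting along $\pi\Gamma$, with $\Gamma$ bounding, gives holonomy in $\operatorname{PSU}(1,1)$ and singular set $\Gamma$. Grafting along a fixed measured lamination is a self-homeomorphism of Teichm\"uller space \cite{SW}. So each $\Gamma$ occurs exactly once on $M$.

By completeness, $F$ or $1/F$ maps each component of $\{w\ne0\}\subset\D$ bijectively onto $\D$. The inverse map $G$ is univalent, so its Schwarzian satisfies $|S_G(\zeta)|(1-|\zeta|^2)^2\le6$ by the Kraus--Nehari theorem \cite{Ne}. This is the inequality $|T|w^2\le3$.
\end{proof}

\section{The self-duality equations across the singular curve}\label{sec:reduction}
For $q\in H^0(M,K^2)$ and a smooth Beltrami differential $\nu$, let $E(q,\nu)$ be the Higgs bundle
\[ E=K^{1/2}\oplus K^{-1/2},\qquad \bar\partial_E=\bar\partial+\nu J\,d\zb,\qquad\varphi=J\,dz,\qquad J=\begin{pmatrix}0&q\\1&0\end{pmatrix}. \]
The bundles $E(q,0)$ form the Hitchin section. A $\varphi$-invariant line subbundle nowhere equals $K^{1/2}$, so it has degree $1-g$. Thus $E(q,\nu)$ is stable.

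The gauge transformation $\exp(\eta J)$, for a vector field $\eta$, changes $\nu$ by $\eta_\zb$. So we obtain a holomorphic map from $H^0(K^2)\times H^1(K^{-1})$ to the moduli space of stable Higgs bundles. If a variation $(\dot q,\dot\nu)$ is tangent to a gauge orbit, then $\dot q=0$ and the generator commutes with $J$, so that $\dot\nu=\eta_\zb$. Both spaces have dimension $6g-6$. The map is therefore a local biholomorphism.

\begin{prop}\label{prop:geometry}
Let $w$ be a smooth real section of $|K|^{-1}$ and $Q$ a smooth quadratic differential such that
\begin{gather}
P(w)=-1+\kappa w^4,\qquad\kappa=|q|^2-|Q|^2+|qQ|^2w^4,\label{eq:sys1}\\
\mathcal R Q:=Q_\zb+w^2(q\bar Q)_z+4ww_zq\bar Q=0.\label{eq:sys2}
\end{gather}
Put $\mu=\bar qw^2$ and $\nu=\bar Qw^2$.
\begin{enumerate}[(i)]
\item The metric $h=\diag(w,w^{-1})$ is a transgressive harmonic metric on $E(q,\nu)$ with singular set $\Gamma_w$.
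\item If $|\mu|+|\nu|+|\mu\nu|<1$, then $h$ defines a stable $\tau$-real negative section $s$ with $\Gamma(s)=\Gamma_w$ and
\begin{equation}\label{eq:energy}
\En(s)=4\pi(g-1)+4\int(|q|^2+\kappa)w^2 .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Put $a=w_z/w$. Away from $\Gamma_w$, the associated family of $h$ is
\[ \nabla^\lambda=d+\begin{pmatrix}a&\lambda^{-1}q-\bar\nu w^{-2}\\ \lambda^{-1}-\bar\nu\mu&-a\end{pmatrix}dz+\begin{pmatrix}0&q\nu+\lambda w^{-2}\\ \nu+\lambda\mu&0\end{pmatrix}d\zb .\]
Its curvature is independent of $\lambda$ and is self-adjoint. Its diagonal and lower left entries are, up to sign,
\begin{equation}\label{eq:curv}
w^{-2}\big(P(w)+(1+|\nu|^2)(1-|\mu|^2)\big)\qquad\text{and}\qquad \nu_z-2a\nu+(\bar\nu\mu)_\zb .
\end{equation}
The first vanishes by \eqref{eq:sys1}. The second equals $w^2\,\overline{\mathcal RQ}$. So $h$ solves the self-duality equation.

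\emph{Removing the singularity.} The local gauge $\begin{psmallmatrix}1&\lambda a\\0&1\end{psmallmatrix}$ turns the two matrices in $\nabla^\lambda$ into
\[ \begin{pmatrix}\lambda\bar\nu\mu a&\lambda^{-1}q-Q+\lambda T+\lambda^2\bar\nu\mu a^2\\ \lambda^{-1}-\bar\nu\mu&-\lambda\bar\nu\mu a\end{pmatrix},\qquad
\begin{pmatrix}-\lambda\beta a&q\nu+\lambda\kappa w^2-\lambda^2\beta a^2\\ \beta&\lambda\beta a\end{pmatrix}, \]
where $\beta=\nu+\lambda\mu$. Here we used $a_z+a^2=T$ and $a_\zb+w^{-2}=\kappa w^2$. All entries are smooth, because $\mu$ and $\nu$ are divisible by $w^2$. The form $b=a-(w_0)_z/w_0$ is globally defined and differs locally from $a$ by a smooth function. Hence
\[ D^\lambda=\nabla^\lambda\cdot G_\lambda,\qquad G_\lambda=\begin{psmallmatrix}1&\lambda b\\0&1\end{psmallmatrix}, \]
extends to a family of smooth flat connections on $M$. Its Higgs pair at $\lambda=0$ is $E(q,\nu)$. The function $wb$ is smooth, and $|wb|=1$ on $\Gamma_w$.

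\emph{The harmonic map.} Let $F$ be a parallel frame of $D^1$ on $\D$ with determinant $1$. The harmonic map is $f=F^*G_1^*hG_1F$, and
\[ \hat f=(wf,w),\qquad wf=F^*\begin{pmatrix}w^2&w\cdot wb\\ w\cdot w\bar b&1+|wb|^2\end{pmatrix}F, \]
is a smooth nowhere vanishing lift to the light cone. It meets the equator exactly over $\Gamma_w$. From $\langle df,df\rangle=2\tr(\varphi+\varphi^*)^2$ we get
\begin{equation}\label{eq:metric}
\langle d\hat f,d\hat f\rangle=4w^2(q\,dz^2+\bar q\,d\zb^2)+4(1+|\mu|^2)|dz|^2 .
\end{equation}
Along $\Gamma_w$ this is $4|dz|^2$, so $\langle\hat f_z,\hat f_z\rangle=0$ there. The unit normal $n=(0,1)$ of the equator satisfies $\langle d\hat f,n\rangle=dw$, and $dw$ has length $1$ for the metric $4|dz|^2$. So $n$ is tangent to the surface, and the intersection is orthogonal. This proves (i).

\emph{The section.} The family
\[ \hat h(\lambda)=G_{-1/\bar\lambda}^*\,h\,G_\lambda=\begin{pmatrix}w&\lambda wb\\-\lambda^{-1}w\bar b&w^{-1}(1-|wb|^2)\end{pmatrix} \]
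is smooth on $M$ and has the properties listed in Section \ref{sec:sections}.

Let $0<|\lambda|\le1$. The lower left entry $(\lambda^{-1}-\bar\nu\mu)dz+\beta\,d\zb$ of $D^\lambda$ is orientation preserving, by the hypothesis in (ii). If $D^\lambda$ had a parallel line subbundle, its projection to $K^{-1/2}$ would therefore have only zeros of positive index. Its degree would be at most $1-g$, which is absurd for a flat bundle. So $D^\lambda$ is irreducible, and by reality the same holds for $|\lambda|>1$. Thus $s$ is stable, $\tau$-real and negative.

Off $\Gamma_w$, the definition of $\hat h$ is a factorization. On $\Gamma_w$, the vector $\hat h(\lambda)e_1$ vanishes at $\lambda=\infty$. If $\hat h=\hat h_-\hat h_+$ at such a point, then $\hat h_+e_1=\hat h_-^{-1}\hat he_1$ would be entire and vanish at infinity, hence be zero. So $\Gamma(s)=\Gamma_w$.

Finally, the $(0,1)$-part of $\Psi$ is $\begin{psmallmatrix}-b\nu&\kappa w^2+w_0^{-2}\\ \mu&b\nu\end{psmallmatrix}d\zb$. Since $2i\,dz\wedge d\zb=4\,dx\wedge dy$, this gives \eqref{eq:energy}.
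\end{proof}

\section{Analysis of the scalar equation}
Fix $0\ne p\in H^0(M,K^2)$. For $\sigma\in\R$ we consider
\begin{equation}\label{eq:sigma}
P(w)=-1+\sigma|p|^2w^4 .
\end{equation}
For $\sigma\ge0$ this is the system \eqref{eq:sys1}, \eqref{eq:sys2} with $q=\sqrt\sigma\,p$ and $Q=0$. For $\sigma\le0$ it is the same system with $q=0$ and $Q=\sqrt{-\sigma}\,p$. To a solution we attach
\[ \rho=|p|w^2,\qquad m=\max_M\rho,\qquad k=\sqrt{|\sigma|}\,m,\qquad I_n=\int\rho^n|p| .\]

\subsection{The linearized equation}
Let $\|\cdot\|$ be the $L^2$-norm for the measure $|p|\,dx\,dy$. For a smooth section $W$ of $K^{-1}$, put $X=W_z+p_zW/(2p)$. Then
\begin{equation}\label{eq:stokes}
\|X\|=\|W_\zb\| .
\end{equation}
Indeed, $\xi=\sqrt p\,W$ is defined up to sign, so $\xi\,d\bar\xi$ is a well-defined $1$-form. It is bounded, and smooth away from the zeros of $p$. Its differential is $(|X|^2-|W_\zb|^2)|p|\,dz\wedge d\zb$, and Stokes' theorem gives \eqref{eq:stokes}.

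\begin{prop}\label{prop:linear}
Let $w$ solve \eqref{eq:sigma} with $k\le k_0<1$.
\begin{enumerate}[(i)]
\item The linearization of \eqref{eq:sigma} in $w$ has no non-zero smooth real solution.
\item If $w$ belongs to a smooth family of solutions parametrized by $\sigma$, then
\[ |I_n'|\le Cm^2I_n\qquad(n=1,2), \]
where $C$ depends only on $k_0$.
\item If in addition $\sigma>0$, then $(\sqrt\sigma\,I_1)'\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u$ be a smooth real solution of the linearized equation in which $\sigma$ varies with speed $\dot\sigma\in\{0,1\}$. Put
\[ \psi=\frac uw,\qquad e=\rho^{-1}+\sigma\rho,\qquad j=\rho^{-1}-\sigma\rho,\qquad W=\frac{wu_\zb-uw_\zb}{1-\sigma\rho^2}. \]
Then $e,j>0$, and $W$ is a smooth vector field on all of $M$.

\emph{Step 1: the equation for $W$.} We work away from $\Gamma_w$, in a coordinate with $p=dz^2$. There $\rho=w^2$ and $X=W_z$. With $a=w_z/w$ we have
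\[ a_\zb=-j,\qquad e_z=-2aj,\qquad j_z=-2ae,\qquad e^2-j^2=4\sigma,\qquad\psi_\zb=jW. \]
The linearized equation is $\psi_{z\zb}=2e\psi+\dot\sigma\rho$. It becomes
\begin{equation}\label{eq:psi}
2\psi=\frac jeW_z-2aW-\dot\sigma\frac\rho e .
\end{equation}
Apply $\partial_\zb$. The terms $2jW$ on the two sides cancel, leaving
\[ \Big(\frac jeW_z\Big)_\zb-2aW_\zb=\dot\sigma\Big(\frac\rho e\Big)_\zb .\]
Multiply by $j$ and use $j(j/e)_\zb=-4\sigma(1/e)_\zb$ and $j(\rho/e)_\zb=2(1/e)_\zb$. The result is
\begin{equation}\label{eq:W}
(eW_\zb)_z=\Big(\frac{4\sigma W_z+2\dot\sigma}e\Big)_\zb .
\end{equation}

\emph{Step 2: integration by parts.} The right side of \eqref{eq:W} is smooth across $\Gamma_w$. So the smooth function $v=(1+\sigma\rho^2)W_\zb$ satisfies $wv_z-2w_zv=O(w^3)$. As $w_z\ne0$ on $\Gamma_w$, we can write $v=wv_1$, and substituting gives $v_1=O(w)$. Thus $W_\zb$ vanishes to second order along $\Gamma_w$. By continuity this also holds at zeros of $p$ on $\Gamma_w$.

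In an arbitrary coordinate, $w^2e|p|$, $|p|/e$ and $X|p|/e$ are smooth. Hence the $1$-forms
\[ e|p|\,W_\zb\bar W\,d\zb\qquad\text{and}\qquad e^{-1}|p|\,(4\sigma X+2\dot\sigma)\bar W\,dz \]
are smooth on $M$. We may therefore multiply \eqref{eq:W} by $\bar W$ and integrate by parts without boundary terms:
\begin{equation}\label{eq:identity}
\int e|W_\zb|^2|p|=4\sigma\int\frac{|X|^2}e|p|+2\dot\sigma\int\frac{\bar X}e|p| .
\end{equation}

\emph{Step 3: coercivity.} If $\sigma\le0$, the first term on the right is non-positive. If $\sigma>0$, then $e\ge\sqrt\sigma\,(k+k^{-1})$. By \eqref{eq:stokes}, that term is then at most $4(k+k^{-1})^{-2}$ times the left side, and this factor is less than $1$. In both cases there is $\theta=\theta(k_0)>0$ with
\begin{equation}\label{eq:coercive}
\theta\int e|W_\zb|^2|p|\le2\dot\sigma\int\frac{\bar X}e|p| ,
\end{equation}
and the right side is real. If $\dot\sigma=0$, then $W$ is a holomorphic vector field. So $W=0$, and \eqref{eq:psi} gives $u=0$. This proves (i).

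\emph{Step 4: the moments.} Let $\dot\sigma=1$. We have $1/e\le C\rho\le Cm$ and $j/e\le C$. So \eqref{eq:stokes} and \eqref{eq:coercive} give $\|X\|^2\le Cm\|X\|\,\|\rho\|$, that is, $\|X\|\le CmI_2^{1/2}$. By \eqref{eq:psi},
\[ \rho'=2\rho\psi=\rho\,\frac jeX-\frac{\rho^2}e-\rho_zW .\]
Since $(|p|W)_z=|p|X$, an integration by parts yields
\begin{equation}\label{eq:moment}
I_n'=\int\rho^n\Big(\Big(1+n\frac je\Big)X-n\frac\rho e\Big)|p| .
\end{equation}
Hence $|I_n'|\le C\big(mI_2^{1/2}I_{2n}^{1/2}+m^2I_n\big)$. Now (ii) follows from $I_2\le mI_1$ and $I_4\le m^2I_2$.

For $n=1$, formula \eqref{eq:moment} reads $I_1'=\int e^{-1}(2X-\rho^2)|p|$. The term containing $X$ is non-negative by \eqref{eq:coercive}. If $\sigma>0$, then $\sigma\rho^2/e\le\rho/2$, because $\sigma\rho^2<1$. Therefore $\sigma I_1'\ge-I_1/2$, which is (iii).
\end{proof}

\subsection{Local solvability}
The system \eqref{eq:T} is overdetermined for real $w$. We obtain a problem of index zero by allowing $w$ to be complex.

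\begin{lemma}\label{lem:ift}
Let $w_*$ be a smooth real solution of \eqref{eq:scalar} for a smooth $\kappa_*$. Suppose that the linearization at $w_*$ has no non-zero smooth real solution. Fix $\ell\ge3$ and $\alpha\in(0,1)$. Then for every real $\kappa$ near $\kappa_*$ in $C^{\ell,\alpha}$, equation \eqref{eq:scalar} has a unique solution $w(\kappa)$ near $w_*$ in $C^{\ell+2,\alpha}$. It is real, depends smoothly on $\kappa$, and is smooth if $\kappa$ is.
\end{lemma}
\begin{proof}
For complex $w\in C^{\ell+2,\alpha}$ and $T\in C^{\ell,\alpha}$, put
\[ Z=w_{zz}-Tw,\qquad Y=T_\zb-\kappa_zw^2-4\kappa ww_z,\qquad N=P(w)-\kappa w^4 .\]
Then
\begin{equation}\label{eq:bianchi}
N_z=wZ_\zb-w_\zb Z+w^2Y .
\end{equation}
For $\omega\in H^0(K)$ consider the functional
\[ \Lambda_{w,\omega}(Z)=\int(wZ_\zb-w_\zb Z)\bar\omega=-\int Z\,(2w_\zb\bar\omega+w\bar\omega_\zb). \]
If $\Lambda_{w_*,\omega}=0$, then $w_*^2\bar\omega$ is a holomorphic vector field, so $\omega=0$. We can therefore choose a $g$-dimensional complex space $\mathcal Z$ of smooth sections on which the $\Lambda_{w_*,\omega}$ have no common zero other than $0$. The same then holds for $w$ near $w_*$. Define
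\[ \mathcal F_\kappa(w,T,\zeta)=\Big(Z-\zeta,\;Y,\;\int(N+1)w_0^{-2}\Big)\in C^{\ell,\alpha}\times C^{\ell-1,\alpha}\times\C,\qquad\zeta\in\mathcal Z. \]
Suppose $\mathcal F_\kappa=0$. Pairing \eqref{eq:bianchi} with each $\bar\omega$ gives $\zeta=0$. Then $N_z=0$, so $N=-1$, and $w$ solves \eqref{eq:scalar}.

Up to compact and finite rank terms, the derivative of $\mathcal F_{\kappa_*}$ at $(w_*,T_*,0)$ is triangular, with diagonal entries $\partial_z^2$ on $|K|^{-1}$ and $\partial_\zb$ on $K^2$. By Riemann--Roch these have indices $4-4g$ and $3g-3$. The total index is thus $(4-4g)+(3g-3)+g-1=0$.

Let $(\dot w,\dot T,\dot\zeta)$ lie in the kernel; it is smooth by elliptic regularity. Linearizing \eqref{eq:bianchi} gives $\dot\zeta=0$ and $\dot N=0$ as before. So the real and imaginary parts of $\dot w$ solve the linearization of \eqref{eq:scalar}, and hence vanish. Then $\dot Tw_*=0$, so $\dot T=0$. The implicit function theorem now provides $w(\kappa)$. Its regularity follows from \eqref{eq:T}.

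For uniqueness, let $w$ be any complex solution close to $w_*$ in $C^{\ell+2,\alpha}$. Near $\Gamma_{w_*}$ we have $w_\zb\ne0$, and we set $T=(w_{zz\zb}-\kappa_zw^3-4\kappa w^2w_z)/w_\zb$. Elsewhere $w\neq0$, and we set $T=w_{zz}/w$. By \eqref{eq:diff} both formulas give $w_{zz}=Tw$, so they agree on the dense set $\{w\neq0\}$. By \eqref{eq:bianchi}, $(w,T,0)$ is a zero of $\mathcal F_\kappa$, and $T$ is close to $T_*$ in $C^{\ell-1,\alpha}$. The uniqueness in the implicit function theorem, with $\ell-1$ in place of $\ell$, gives $w=w(\kappa)$. Applied to $\overline{w(\kappa)}$, this shows that $w(\kappa)$ is real.
\end{proof}

\subsection{Compactness and continuation}
For $\phi=w/w_0$ we have $P(w)=w_0^2(\phi\phi_{z\zb}-|\phi_z|^2)-\phi^2$. If $w$ solves \eqref{eq:scalar} and $|\kappa|w^4\le1$, then evaluating at a maximum of $\phi^2$, and integrating over $M$, gives
\begin{equation}\label{eq:apriori}
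w^2\le2w_0^2,\qquad\int\big(2|\phi_z|^2+\phi^2w_0^{-2}\big)=\int(1-\kappa w^4)w_0^{-2}.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $w_n$ be smooth solutions of \eqref{eq:scalar} for $\kappa_n$ bounded in $C^\infty$. Suppose that $|\kappa_n|w_n^4\le1$ and $\inf_n\|w_n\|_{L^2}>0$. Then a subsequence of $w_n$ converges in $C^\infty$.
\end{lemma}
\begin{proof}
By \eqref{eq:apriori}, $w_n$ is bounded in $L^\infty$ and in $W^{1,2}$. A subsequence converges in $L^2$ to some $w\ne0$. By \eqref{eq:T}, $(T_n)_\zb$ is bounded in $L^2$. So $T_n=H_n+R_n$, with $H_n$ holomorphic and $R_n$ bounded in $W^{1,2}$. Then $H_nw_n=(w_n)_{zz}-R_nw_n$ is bounded in $W^{-1,2}$.

If $H_n$ were unbounded, a limit $H\ne0$ of the normalized $H_n$ would satisfy $Hw=0$, which is impossible. So $T_n$ is bounded in $W^{1,2}$, and hence in every $L^r$ with $r<\infty$. Bootstrapping \eqref{eq:T} bounds all derivatives of $w_n$.
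\end{proof}

\begin{cor}\label{cor:continue}
Every solution of \eqref{eq:sigma} with $k<1$ lies in a unique maximal smooth family of solutions $w_\sigma$ with $k(\sigma)<1$, defined on an open interval. At a finite endpoint of this interval, $\limsup k(\sigma)=1$.
\end{cor}
\begin{proof}
The family exists and is unique by Proposition \ref{prop:linear}(i) and Lemma \ref{lem:ift}. Suppose that $k\le k_0<1$ near a finite endpoint. By \eqref{eq:apriori}, $m$ is bounded. By Proposition \ref{prop:linear}(ii), $I_1$ then stays bounded away from zero. Lemma \ref{lem:compact} gives a limit solution at the endpoint with $k\le k_0$. Lemma \ref{lem:ift}, applied at this limit, extends the family, which contradicts maximality.
\end{proof}

\section{Construction of new solutions}
\subsection{The Hitchin section}\label{sec:hitchin}
\begin{proof}[Proof of Theorem \ref{thm:B}(i) and (ii)]
By \cite{Hi,Wo}, the equation $P(v)=-1+|q|^2v^4$ has a positive solution $v_q$. It depends continuously on $q$ and satisfies $|q|v_q^2<1$. Every other solution $w$ satisfies $|w|\le v_q$. Otherwise, at a maximum of $|w|/v_q$ we would have
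\[ 0\ge\big(\log(|w|/v_q)\big)_{z\zb}=(v_q^{-2}-w^{-2})+|q|^2(w^2-v_q^2)>0 .\]

The case $q=0$ of the classification is Proposition \ref{prop:proj}. For $q\ne0$, take $p=q$. By the comparison above, $k$ is bounded away from $1$, uniformly for all solutions of \eqref{eq:sigma} with $\sigma$ in a bounded subset of $[0,\infty)$. By Corollary \ref{cor:continue}, each solution at any $\sigma\ge0$ lies in a unique family defined on all of $[0,\infty)$. This gives a bijection between the solutions at $\sigma=0$ and those at $\sigma=1$, which preserves the isotopy class of $\Gamma_w$. Propositions \ref{prop:proj} and \ref{prop:geometry}(i) now prove (i).

Since $|\mu|<1$ and $\nu=0$, Proposition \ref{prop:geometry}(ii) gives the section $s_{\Gamma,q}$. It is not a twistor line if $\Gamma\neq\emptyset$, because then $\Gamma(s_{\Gamma,q})\ne\emptyset$. With $\sigma=t^2$, formula \eqref{eq:energy} reads
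\[ \En(s_{\Gamma,tq})=4\pi(g-1)+8t\,\sqrt\sigma\,I_1(\sigma). \]
The factor $\sqrt\sigma\,I_1$ is positive, and it is non-decreasing by Proposition \ref{prop:linear}(iii). It is at most $\int|q|$, since $\sqrt\sigma\,\rho<1$.
\end{proof}

\subsection{Nearby Higgs bundles}\label{sec:nbhd}
\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
Fix $q_*$ and the solution $w_*$ from part (i). Lemma \ref{lem:ift} applies to it by Proposition \ref{prop:linear}(i); if $q_*=0$, use any $p$ and $\sigma=0$. For $(q,c)\in H^0(K^2)\times H^1(K^{-1})$ near $(q_*,0)$, we seek $(\kappa,Q)\in C^{\ell,\alpha}\times C^{\ell,\alpha}$ such that, with $w=w(\kappa)$,
\[ \kappa=|q|^2-|Q|^2+|qQ|^2w^4,\qquad\mathcal RQ=0,\qquad[\bar Qw^2]=c .\]
At $(q_*,0)$ these equations are solved by $(\kappa,Q)=(|q_*|^2,0)$. Dropping the stars, the linearization there is
\[ (\dot\kappa,\dot Q)\mapsto\big(\dot\kappa,\;\mathcal R\dot Q,\;[\overline{\dot Q}w^2]\big). \]
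The principal part of $\mathcal RQ$ is $Q_\zb+\bar\mu\,\overline{Q_\zb}$, and $|\mu|<1$. So $\mathcal R$ is elliptic of real index $6g-6$, and the linearization has index zero.

To show that it is injective, let $\mathcal RQ=0$ and $\bar Qw^2=\eta_\zb$ for a vector field $\eta$. Put
\[ \Theta=(1+|\mu|^2)Q+2q\eta_z+q_z\eta .\]
Then $\Theta_\zb=\mathcal RQ+\bar\mu\,\overline{\mathcal RQ}=0$. So $\Theta$ is a holomorphic quadratic differential, and $\int\Theta\eta_\zb=0$. By \eqref{eq:stokes} with $p=q$, and trivially if $q=0$,
\[ \Big|\int(2q\eta_z+q_z\eta)\eta_\zb\Big|\le2\int|q|\,|\eta_\zb|^2=2\int|\mu|\,|Q|^2w^2 .\]
Hence $\int(1-|\mu|)^2|Q|^2w^2\le0$, so $Q=0$.

The implicit function theorem now solves the system for all $(q,c)$ near $(q_*,0)$. The solutions are smooth: $w$ has two more derivatives than $\kappa$, and $\mathcal RQ=0$ then improves $Q$ and hence $\kappa$. By Proposition \ref{prop:geometry} they give transgressive harmonic metrics on $E(q,\nu)$ with $[\nu]=c$. These Higgs bundles fill a neighborhood of $E(q_*,0)$, and $q_*$ was arbitrary.
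\end{proof}

\subsection{Prescribed singular curves}\label{sec:dirichlet}
Let $(E,\bar\partial_E,\varphi)$, $\Gamma$ and $L$ be as in Theorem \ref{thm:C}. By prescribing its normal derivative, we extend $L$ to a neighborhood of $\Gamma$ so that it is $\bar\partial_E$-invariant at the points of $\Gamma$. Near $\Gamma$ choose frames with $e_1\in L$, $e_2=\varphi(\partial_z)e_1$ and $e_1\wedge e_2=1$. In these frames $\varphi=J\,dz$ with $q=-\det\varphi$. Since $\varphi$ is holomorphic, $\bar\partial_E=\bar\partial+\nu J\,d\zb$ for some $\nu$, and $\nu|_\Gamma=0$.

Let $d$ be the distance to $\Gamma$ in the metric $4|dz|^2/w_0^2$, and put $w=w_0d$. The \emph{model metric} $h_L$ is any smooth metric of determinant $1$ on $M\setminus\Gamma$ that equals $\diag(w,w^{-1})$ near $\Gamma$. Distances between metrics are measured fiberwise in $\SL(2,\C)/\operatorname{SU}(2)$.

We use three standard facts; see \cite{Do}, \cite[Lemma 3.1]{Si} and \cite[Section 2]{LM}. Write $\mathcal K_h=F^h+[\varphi,\varphi^{*_h}]$.
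\begin{enumerate}[(a)]
\item On a compact surface with boundary, a Higgs bundle has a harmonic metric with any given smooth boundary values.
\item Any two metrics satisfy $\Delta\log\tr(h^{-1}h')\ge-C(|\mathcal K_h|_h+|\mathcal K_{h'}|_{h'})$.
\item A locally bounded sequence of harmonic metrics of determinant $1$ has a locally smoothly convergent subsequence.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:C}]
On either side of $\Gamma$, the function $w$ is smooth up to $\Gamma$ and $|w_z|=1$ there. So $P(w)=-1+O(d)$. Since $\nu=O(d)$, the first expression in \eqref{eq:curv} is $O(d^{-1})$ and the second is bounded. The $h_L$-norm of the lower left entry carries an additional factor $w^{-1}$. Hence $|\mathcal K_{h_L}|\le C/d$.

Let $v_0$ solve $\Delta v_0=-1$ on $M\setminus\Gamma$ with zero boundary values, and let $\chi$ be a cutoff function equal to $1$ near $\Gamma$. Near $\Gamma$ we have $\Delta\sqrt d\le-cd^{-3/2}$. So for suitable constants, $v=C_1\chi\sqrt d+C_2v_0\geq0$ satisfies $\Delta v\le-C'/d$, with $C'$ as large as we like.

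Let $h_n$ be the harmonic metric on $\{d\ge1/n\}$ with boundary values $h_L$. It has determinant $1$. By (b) and the maximum principle,
\[ 0\le\log\tfrac12\tr(h_L^{-1}h_n)\le v .\]
By (c), a subsequence converges to a harmonic metric $h$ on $M\setminus\Gamma$ satisfying the same bound. Since $v\to0$ at $\Gamma$, so does the distance from $h$ to $h_L$.

If $h'$ is another such metric, then $\log\frac12\tr(h^{-1}h')$ is non-negative, subharmonic and tends to zero at $\Gamma$. Hence $h'=h$.
\end{proof}

\begin{rem}
Take a Higgs bundle in the Hitchin section and $L=K^{1/2}$. By uniqueness, the metric in Theorem \ref{thm:C} is diagonal, say $\diag(w,w^{-1})$ with $w>0$. Theorem \ref{thm:B} says that every non-empty bounding multicurve has exactly one representative for which $w$ becomes smooth on $M$ after a change of sign on one side. In this setting, this answers the smoothness question of \cite{HSW}.
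\end{rem}

\section{Real sections of prescribed energy}\label{sec:energy}
For $\sigma<0$, Corollary \ref{cor:continue} continues a solution only while $k<1$. To make the energy very negative, we must control the maximum $m$ by an integral.

\begin{lemma}\label{lem:sup}
There is a constant $C$, depending only on $M$, such that $m^3\le CI_2$ for every $p$ and every solution of \eqref{eq:sigma} with $k\le1$.
\end{lemma}
\begin{proof}
Choose the disc coordinate so that $\rho(0)=m$. Let $B_r=\{|z|<r\}$ and $p_r=\sup_{B_r}|p|$.

We first claim that, for $r\le1/4$, we have $|p|\ge c\,p_r$ on at least half of $B_r$, with $c=c(M)>0$. Normalize $p$ in $H^0(K^2)$, and let $a_n$ be its Taylor coefficients at $0$. Since $p$ has only $4g-4$ zeros, compactness gives $\max_{n\le4g-4}|a_n|\ge c_1$ and $|a_n|\le C_1(3/2)^n$, uniformly in $p$ and in the center. Also $p_r\ge|a_n|r^n$ for all $n$. It follows that the functions $\zeta\mapsto p(r\zeta)/p_r$ are uniformly bounded on $|\zeta|\le2$. They have supremum $1$ on the unit disc. So they form a normal family with non-zero limits, and the claim follows.

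Where $\rho>0$, we have
\[ \rho_{z\zb}\ge\rho(\log\rho)_{z\zb}=-2|p|(1-\sigma\rho^2)\ge-4|p| .\]
Since $\rho\ge0$, the function $\rho+4p_r|z|^2$ is therefore subharmonic on $B_r$. So the mean of $\rho$ over $B_r$ is at least $m-2p_rr^2$. By \eqref{eq:apriori}, $m\le2|p(0)|$, and we can choose $r\le1/4$ with $p_rr^2=m/32$. The mean of $\rho$ is then at least $15m/16$. As $\rho\le m$, we get $\rho\ge m/2$ on at least seven eighths of $B_r$. Together with the claim, this gives
\[ \int_{B_r}\rho^2|p|\ge c'm^2p_rr^2=c'm^3/32 .\]
The map $B_{1/4}\to M$ has bounded multiplicity, so the lemma follows.
\end{proof}

For a bounding multicurve $\Gamma$, let $w$ be the corresponding solution of $P(w)=-1$, and put $A_\Gamma=\int|T|^2w^2$.

\begin{lemma}\label{lem:finite}
For each $A$, only finitely many $\Gamma$ satisfy $A_\Gamma\le A$.
\end{lemma}
\begin{proof}
Otherwise take solutions $w_n$ for distinct such multicurves. Then $(w_n)_{zz}=T_nw_n$ is bounded in $L^2$, and $w_n$ is bounded by \eqref{eq:apriori}. So $w_n$ is bounded in $W^{2,2}$, and a subsequence converges in $W^{1,2}$. The limit is non-zero by the integral identity in \eqref{eq:apriori}. By Lemma \ref{lem:compact}, a further subsequence converges smoothly. Its zero sets are eventually isotopic, a contradiction.
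\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $\En_0\ge4\pi(g-1)$. Fix a non-empty bounding multicurve $\Gamma$ and $q\ne0$. The function $t\mapsto\En(s_{\Gamma,tq})$ is continuous on $[0,\infty)$ and starts at $4\pi(g-1)$. It is unbounded by Theorem \ref{thm:B}(ii), so it takes the value $\En_0$.

Now suppose that $\En_0<4\pi(g-1)$. Let $\Gamma$ be a bounding multicurve with $A=A_\Gamma>0$, and let $w$ be its solution of $P(w)=-1$. We choose $p=T$, which is holomorphic and non-zero. At $\sigma=0$, Proposition \ref{prop:proj} gives
\[ m\le3,\qquad I_1=A,\qquad I_2\le3A .\]
Continue $w$ to negative $\sigma$ by Corollary \ref{cor:continue}. As long as $k\le1/2$, Proposition \ref{prop:linear}(ii) and Lemma \ref{lem:sup} give
\[ \big|(I_2^{-2/3})'\big|\le C,\qquad|(\log I_1)'|\le CI_2^{2/3},\qquad k^2\le C|\sigma|I_2^{2/3}, \]
where $C$ depends only on $M$. Hence there is $\delta=\delta(M)>0$ such that, for $-\delta A^{-2/3}\le\sigma\le0$, these inequalities imply
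\[ I_2\le6A,\qquad I_1\ge A/2,\qquad k\le1/4 .\]
So $k$ cannot reach $1/2$ on this interval. By Corollary \ref{cor:continue}, the family is defined on all of it.

We apply Proposition \ref{prop:geometry} with $q=0$ and $Q=\sqrt{-\sigma}\,p$, so that $\mu=0$ and $|\nu|\le1/4$. It gives stable $\tau$-real negative sections with singular set in the class $\Gamma$ and energy
\[ \En=4\pi(g-1)+4\sigma I_1(\sigma). \]
This is continuous in $\sigma$. It equals $4\pi(g-1)$ at $\sigma=0$, and is at most $4\pi(g-1)-2\delta A^{1/3}$ at $\sigma=-\delta A^{-2/3}$. By Lemma \ref{lem:finite}, it takes the value $\En_0$ for all but finitely many $\Gamma$.

By \eqref{eq:metric}, the corresponding maps are conformal immersions. They are minimal in $\bH^3_\pm$, and are therefore Willmore surfaces in the $3$-sphere. The induced hyperbolic metric $4|dz|^2/w^2$ has curvature $P(w)=-1-|Q|^2w^4$. By the Gau\ss{} equation, the Willmore energy of a fundamental domain is
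\[ \tfrac12\int|\mathring{\mathrm{II}}|^2\,d\mathrm{vol}=4\int|Q|^2w^2=4\pi(g-1)-\En .\]

In both cases the section $s$ determines its singular set $\Gamma(s)$. So different multicurves give different sections, and non-empty multicurves give sections that are not twistor lines. There are infinitely many bounding multicurves, since the double of any multicurve is bounding.
\end{proof}

\begin{rem}
We do not determine which Higgs bundles far from the Hitchin section carry smooth transgressive harmonic metrics. Theorem \ref{thm:C} applies to them, but it does not assert that the harmonic maps on the two sides of the curve fit together. Our method would require an analogue of \eqref{eq:coercive} for the coupled system \eqref{eq:sys1}, \eqref{eq:sys2} with $q$ and $Q$ both large.
\end{rem}

\end{document}
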